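\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A finiteness property of Euler products]{A finiteness property of degree two Euler products over imaginary quadratic fields}
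\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an imaginary quadratic field, we show that only finitely many degree two Euler products of given conductor, central character, archimedean type and rate of growth have the functional equations expected of their unramified twists. Nothing is assumed about ramified twists. The proof reduces the question to a finite linear system, which we solve using torsion points on plane curves and the theorems of Semenov and Berend.
\end{abstract}
\maketitle

\section{Introduction}

The problem of removing the ramified twists from the converse theorem for $\GL_2$ goes back to Conrey and Farmer \cite{CF}. To formulate it over an imaginary quadratic field $K\subset\C$, let $\OO$ be the ring of integers, $d_K$ the discriminant and $N$ the norm. Let $\psi$ be the character of $\mathbb{A}_K/K$ with $\psi_\infty(x)=e^{2\pi i\,\mathrm{Tr}(x/\sqrt{d_K})}$; it is unramified at every finite place. We fix a nonzero ideal $\fn$, a unitary Hecke character $\omega$ of conductor dividing $\fn$, and a generic irreducible admissible representation $\Pi_\infty$ of $\GL_2(\C)$ with central character $\omega_\infty$.

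For functions $a,b$ of polynomial growth on the nonzero ideals of $\OO$, and a unitary Hecke character $\chi$ unramified at all finite places, put
\[
\Xi(s,a,\chi)=L(s,\Pi_\infty\otimes\chi_\infty)\sum_\fm\frac{a(\fm)\chi(\fm)}{N\fm^{s}},\quad
\widetilde\Xi(s,b,\chi)=L(s,\widetilde\Pi_\infty\otimes\chi_\infty)\sum_\fm\frac{b(\fm)\chi(\fm)}{N\fm^{s}}.
\]
We call the pair $(a,b)$ \emph{nice} if, for every such $\chi$, these functions are entire, bounded in vertical strips, and satisfy
\begin{equation}\label{fe}
\Xi(s,a,\chi)=\varepsilon(s,\Pi_\infty\otimes\chi_\infty,\psi_\infty)\,\chi(\fn)N\fn^{\frac12-s}\,\widetilde\Xi(1-s,b,\chi^{-1}).
\end{equation}
Let $\Pi=\Pi_\infty\otimes\Pi_f$ be a generic irreducible admissible representation of $\GL_2(\mathbb{A}_K)$ with conductor $\fn$ and central character $\omega$. Write $a$ and $\tilde a$ for the Dirichlet coefficients of $L(s,\Pi_f)$ and $L(s,\widetilde\Pi_f)$, and put $b=\varepsilon(\frac12,\Pi_f,\psi_f)\tilde a$. Then \eqref{fe} is the standard functional equation of $\Pi\otimes\chi$. We denote by $\EE$ the set of the functions $a$ coming from those $\Pi$ for which $(a,b)$ is nice. The problem is to show that every element of $\EE$ comes from an automorphic form, as it would by \cite{JL} if the ramified twists were also assumed to behave well.

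For $\GL_n$ with $n\ge3$, unramified twists are enough by work of Cogdell and Piatetski-Shapiro \cite{CPS} and of Booker and Krishnamurthy \cite{BK}. Li and Zhang \cite{LZ} recently proved the same for $\GL_2$ over every number field other than $\Q$ and the imaginary quadratic fields. Their proof rests on Vaserstein's theorem on groups generated by elementary matrices, which requires a unit of infinite order.

Over $\Q$ the answer is known for some small levels. Bettin et al.\ \cite{B+} proposed a linear form of the problem, and Booker, Lee and Zubrilina \cite{BLZ} used it to prove that, in every level and even weight, there are only finitely many solutions with a given rate of growth. The imaginary quadratic fields are covered by neither \cite{LZ} nor \cite{BLZ}. We settle the finiteness question for all of them, with no restriction on the class number, the conductor or $\Pi_\infty$.

\begin{theorem}\label{thm1}
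There is a constant $C_K$ such that the following holds for every principal prime ideal $\fp$ with $N\fp\ge C_KN\fn^{2/3}$.

a) If $\fp\nmid\fn$, then for every $R>0$ only finitely many $a\in\EE$ have $|a(\fp)|\le R$. In particular, for every real $\theta$ only finitely many $a\in\EE$ satisfy $a(\fm)=O_a(N\fm^\theta)$.

b) If $\fp\mid\fn$ and $\omega$ is unramified at $\fp$, then $\EE$ is finite.
\end{theorem}

We do not prove that these finitely many Euler products are automorphic, so the converse theorem itself is not established here. The proof does give a linear statement in which only finitely many Euler factors play a role. From now on a \emph{prime} is a generator of a principal prime ideal. For $q\in\OO\setminus\{0\}$ put $U_qa(\fm)=a(q\fm)$ and $V_qa(\fm)=a(q^{-1}\fm)$, where $a$ is taken to vanish on non-integral ideals. For a prime $\ell\nmid\fn$, let $\omega_\ell$ be the value of $\omega$ at the ideal $(\ell)$, and define the Hecke operator
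\[
T_\ell(a,b)=\big((U_\ell+\omega_\ell V_\ell)a,\ (\omega_\ell U_\ell+V_\ell)b\big).
\]
These operators commute, and the pair attached to $\Pi$ is an eigenvector of $T_\ell$ with eigenvalue $a(\ell)$.

\begin{theorem}\label{thm2}
There is a finite set $\PP$ of primes not dividing $\fn$, depending only on $K$ and $\fn$, with the following property. For every $\theta$, the pairs $f=(a,b)$ of growth $O(N\fm^\theta)$ such that $T_{\ell_1}\cdots T_{\ell_r}f$ is nice for all $r\ge0$ and all $\ell_i\in\PP$ form a finite dimensional space.
\end{theorem}

The plan of the proof is due to Booker, Lee and Zubrilina. From \cite{BLZ} we take the reconstruction of a function from its values at larger heights by means of a finite linear system, the removal of auxiliary primes from that system through automatic sequences, and the use of two Hecke operators to make the spectrum discrete. The three facts on which their combinatorial argument rests fail in the plane. There is no Vandermonde determinant in two variables, an array that is automatic in two independent bases need not be ultimately periodic, and a two-torus has infinite proper closed subsets invariant under all rational integers. We replace the first by an interpolation theorem, deduced from Kodaira vanishing and a bound for the torsion points on a curve. The other two difficulties are overcome by rotating the plane with a non-real prime.

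In \S\ref{sec2} we reduce both theorems to Theorem \ref{span}, which says that a certain finite linear system has only the zero solution. That theorem is proved in \S\ref{sec3}.

\section{Analytic reductions}\label{sec2}

We begin by turning \eqref{fe} into an identity between functions on $\SL_2(\C)$. Fix a nonzero $\mathrm{U}(2)$-finite function $W$ in the $\psi_\infty$-Whittaker model of $\Pi_\infty$, and put $W'(g)=\omega_\infty(\det g)^{-1}W(g)$. For a fractional ideal $\Lambda$ define
\[
F_a(g,\Lambda)=\sum_{0\ne\gamma\in\Lambda^{-1}}\frac{a(\gamma\Lambda)}{N(\gamma\Lambda)^{1/2}}\,W(\diag(\gamma,1)g),
\]
and define $F'_a$ in the same way using $W'$. Both are left invariant under $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ for $x\in\Lambda$, and both satisfy
\begin{equation}\label{scale}
F_{V_qa}(g,\Lambda)=Nq^{-1/2}F_a(g,q^{-1}\Lambda).
\end{equation}
Let $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\Lambda'=\fn\Lambda^{-1}$.

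\begin{lemma}\label{hecke}
If $(a,b)$ is nice, then for all $g\in\SL_2(\C)$ and all $\Lambda$,
\begin{equation}\label{mod}
F_a(g,\Lambda)=F'_b(wg,\Lambda').
\end{equation}
\end{lemma}

\begin{proof}
This is the first step of the usual converse theorem; see \cite[\S11]{JL} or \cite[Thm.~3.3]{LZ}. For an idele $y$, let $(y)$ be the associated ideal, and put
\[
u(y)=F_a(\diag(y_\infty,1)g,(y)),\qquad u'(y)=F'_b(\diag(y_\infty,1)wg,(y)).
\]
These are functions on the idele class group, invariant under $\widehat\OO^\times$. Let $\nu$ be a finite idele generating $\fn$. The Mellin transform of $u$ at $\chi|\cdot|^{s-1/2}$ is $\sum a(\fm)\chi(\fm)N\fm^{-s}$ times an archimedean zeta integral. By \eqref{fe} and the local functional equation \cite[Thm.~6.4]{JL}, it has the same analytic continuation as the Mellin transform of $u'(\nu/y)$. Both transforms vanish at ramified characters. Mellin inversion \cite[Lemma 11.3.1]{JL} gives $u(y)=u'(\nu/y)$.
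\end{proof}

Given a set $\PP$ of primes not dividing $\fn$, let $\VV$ be the space of pairs $f=(a,b)$ of polynomial growth all of whose images under polynomials in the $T_\ell$, $\ell\in\PP$, satisfy \eqref{mod}. Put
\[
\|f\|_\sigma^2=\sum_\fm\big(|a(\fm)|^2+|b(\fm)|^2\big)N\fm^{-\sigma}.
\]
The elements of finite norm form a Hilbert space $\VV_\sigma$, on which $\|T_\ell\|\le2N\ell^{\sigma/2}$ for $\sigma\ge0$. For a function $F$ that is left invariant under $n(\Lambda)$ we write
\[
R_qF(g)=\sum_{t\in q^{-1}\Lambda/\Lambda}F(n(t)g).
\]
Sums over divisors are taken up to units.

\begin{lemma}\label{rows}
Let $(a,b)\in\VV$ and let $q$ be a product of elements of $\PP$. There is a function $b^{(q)}$ with $|b^{(q)}|\le C_q\sum_{e\mid q^2}V_e|b|$ such that, for $g\in\SL_2(\C)$,
\[
R_qF_a(g,\Lambda)=F'_{b^{(q)}}(wg,q^2\Lambda').
\]
The same holds with $(a,F,w)$ and $(b,F',w^{-1})$ interchanged.
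\end{lemma}

\begin{proof}
The left side is $Nq\cdot F_{V_qU_qa}(g,\Lambda)$. On first components we have $U_\ell=T_\ell-\omega_\ell V_\ell$, and $U_\ell^{n+1}=U_\ell^nT_\ell-\omega_\ell U_\ell^{n-1}$ for $n\ge1$. By induction
\[
U_qa=\sum_{d\mid q}V_d\,a_d,\qquad(a_d,b_d)=P_d\,(a,b),
\]
where $P_d$ is a polynomial in the Hecke operators whose degree in $T_\ell$ is at most the exponent of $\ell$ in $q/d$. Using \eqref{scale}, then \eqref{mod} for $(a_d,b_d)$, and then \eqref{scale} again, we get
\[
F_{V_{qd}a_d}(g,\Lambda)=N(qd)^{-1/2}F'_{b_d}(wg,qd\Lambda')=Nd^{-1}F'_{V_{q/d}b_d}(wg,q^2\Lambda').
\]
So $b^{(q)}=\sum_dN(q/d)V_{q/d}b_d$ gives the identity, and the inequality follows from the bound on the degrees. The second assertion is proved in the same way, from $U_\ell=\omega_\ell^{-1}(T_\ell-V_\ell)$ on second components.
\end{proof}

We next describe the linear system. Let $\Lambda=\Z e_1+\Z e_2$ be a nonzero integral ideal, let $B=2(|e_1|+|e_2|)$, and let $0<\epsilon\le\frac12$. Let $M$ be a product of primes and $\phi$ a function on $\Lambda/M\Lambda$ with values in a field. For $m\mid M$, its \emph{trace} to level $m$ is
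\[
\phi^{[m]}(t)=\sum_{\substack{t'\in\Lambda/M\Lambda\\ t'\equiv t\bmod m\Lambda}}\phi(t').
\]
Let $L$ be a set of pairwise non-associate primes dividing $M$. We denote by $Z_L(M)$ the space of the $\phi$ such that
\begin{gather}
\phi^{[m]}(t)=0\quad\text{for all $m\mid M$ and $t\in\Lambda$ with $|t|<\epsilon|m|-B$},\tag{Z1}\label{Z1}\\
\phi^{[M/\ell]}=0\quad\text{for all $\ell\in L$}.\tag{Z2}\label{Z2}
\end{gather}

\begin{theorem}\label{span}
There is a constant $C_\Lambda$ with the following property. If $\varpi$ is a prime with $N\varpi\ge C_\Lambda\epsilon^{-8/3}$, then there is a product $Q$ of primes not dividing $\varpi\fn$ such that $Z_{\{\varpi\}}(\varpi Q)=0$ over $\C$.
\end{theorem}

\noindent This is a two dimensional counterpart of the spanning theorem of \cite{BLZ}. We assume it for the rest of this section.

Take $\epsilon=\frac12N\fn^{-1/4}$, and let $\Lambda$ run over a fixed set of integral representatives of the ideal classes. We choose $C_K$ so that Theorem \ref{span} applies to all these $\Lambda$ whenever $N\varpi\ge C_KN\fn^{2/3}$. We call such a prime $\varpi$ \emph{large}, and we call the prime factors of the corresponding elements $Q$ its \emph{auxiliary primes}.

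Write $g=n(x)\diag(y^{1/2},y^{-1/2})k$ with $k\in\SU(2)$, so that $dg=y^{-3}dx\,dy\,dk$. The function
\[
\Theta(y)=\int_{\SU(2)}|W(\diag(y,1)k)|^2dk
\]
is continuous and not identically zero. It grows at most polynomially as $y\to0$, decays exponentially as $y\to\infty$, and is unchanged when $W$ is replaced by $W'$. For $H\ge0$ put
\[
J_a(H)=\int_H^\infty\sum_\fm\frac{|a(\fm)|^2}{N\fm}\,\Theta(hN\fm^{1/2})\,h^{2\sigma-2}\,\frac{dh}h,\qquad J_{(a,b)}=J_a+J_b.
\]
For $H>0$ and every $\tau$ we have $J_f(H)\ll_{H,\sigma,\tau}\|f\|_\tau^2$. For large $\sigma$, $J_f(0)$ is a positive multiple of $\|f\|_\sigma^2$. Moreover
\begin{equation}\label{JV}
J_{V_ea}(H)=Ne^{-\sigma}J_a(|e|H)\le Ne^{-\sigma}J_a(H).
\end{equation}
Put $h=y/N\Lambda^{1/2}$. By Parseval's identity, the integral
\begin{equation}\label{pars}
\int_{x\in\C/\Lambda,\ h\ge H}|F_a(g,\Lambda)|^2h^{2\sigma}dg
\end{equation}
is a constant depending only on $K$ times the contribution to $J_a(H)$ of the ideals in the class of $\Lambda$. The same is true of $F'_a$.

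\begin{prop}\label{ineq}
Let $\varpi$ be large, and suppose that $\PP$ contains its auxiliary primes. There are $C,h_0>0$ such that for all $f\in\VV$, $\sigma\ge1$ and $0<H<h_0$,
\[
J_f(H)\le J_f(h_0)+C\,J_{V_\varpi U_\varpi f}(H)+C\,4^{-\sigma}J_f(H).
\]
\end{prop}

\begin{proof}
All implied constants in this proof are independent of $f$, $\sigma$ and $H$. Fix a representative $\Lambda$, and put $M=\varpi Q$. For fixed $y$ and $k$, regard $F=F_a(\,\cdot\,,\Lambda)$ as a function of $x$. For $\xi$ in the parallelogram spanned by $e_1,e_2$, put $\phi(t)=F((t+\xi)/M)$. Then
\[
\phi^{[M/q]}(t)=R_qF((t+\xi)/M),
\]
and $|t|<\epsilon|M/q|-B$ implies $|(t+\xi)/M|<\epsilon/|q|$. The equations \eqref{Z1} with $\varpi\nmid m$ follow from \eqref{Z2}. By Theorem \ref{span}, $\sum_t|\phi(t)|^2$ is therefore bounded by a constant times the sum of the squared moduli of the left sides of the remaining equations. Integrating over $\xi$ gives
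\begin{equation}\label{recon}
\int_{\C/\Lambda}|F|^2dx\ll\int_{\C/\Lambda}|R_\varpi F|^2dx+\sum_{q\mid Q}\int_{|x|<\epsilon/|q|}|R_qF|^2dx.
\end{equation}

Choose $h_0$ so that $h\le h_0$ implies $y\le\epsilon/|M|$, for each representative $\Lambda$. Multiply \eqref{recon} by $h^{2\sigma}y^{-3}$ and integrate over $k$ and over the $y$ with $H\le h\le h_0$. By \eqref{pars}, the first term on the right contributes $O(J_{V_\varpi U_\varpi a}(H))$.

In the term indexed by $q$ we apply Lemma \ref{rows} and substitute $g'=wg$. The coordinates of $g'$ satisfy $y'=y/(|x|^2+y^2)$ and $|x'|^2+y'^2=1/(|x|^2+y^2)$. Hence $h'=y'/N(q^2\Lambda')^{1/2}$ satisfies
\[
\frac h{h'}=\frac{(|x|^2+y^2)|q|^2N\fn^{1/2}}{N\Lambda}\le2\epsilon^2N\fn^{1/2}=\frac12,\qquad\frac h{h'}\ll|x'|^{-2}.
\]
Thus $h'\ge H$ and $h^{2\sigma}\ll4^{-\sigma}(1+|x'|)^{-4}h'^{2\sigma}$. The sum of $(1+|x'|)^{-4}$ over a coset of $q^2\Lambda'$ is bounded. So the term is $O(4^{-\sigma}J_{b^{(q)}}(H))$, which is $O(4^{-\sigma}J_b(H))$ by \eqref{JV}. It remains to sum over $\Lambda$, and to add the estimate obtained by exchanging $a$ and $b$.
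\end{proof}

\begin{corollary}\label{fred}
Let $\varpi\nmid\fn$ be large, and suppose that $\PP$ contains $\varpi$ and its auxiliary primes. There are $c,\sigma_0>0$ such that the following hold whenever $\sigma\ge\sigma_0$ and $1+|\lambda|^2<cN\varpi^\sigma$.

a) Every $f\in\VV$ with $T_\varpi f=\lambda f$ belongs to $\VV_\sigma$.

b) On every closed $T_\varpi$-stable subspace of $\VV_\sigma$, the operator $T_\varpi-\lambda$ has closed range and finite dimensional kernel.
\end{corollary}

\begin{proof}
Put $f_1=(T_\varpi-\lambda)f$. In each component we have $|U_\varpi f|\le|f_1|+|\lambda||f|+|V_\varpi f|$, so \eqref{JV} gives
\[
J_{V_\varpi U_\varpi f}(H)\le3N\varpi^{-\sigma}\big(J_{f_1}(H)+(1+|\lambda|^2)J_f(H)\big).
\]
Take $c=1/(12C)$ and $\sigma_0$ large. As $J_f(H)$ is finite, Proposition \ref{ineq} yields $J_f(H)\le2J_f(h_0)+6CJ_{f_1}(H)$. Letting $H\to0$, we obtain for every $\tau$
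\[
\|f\|_\sigma\ll_{\sigma,\tau}\|(T_\varpi-\lambda)f\|_\sigma+\|f\|_\tau.
\]
Part a) follows on taking $\tau$ large. Part b) follows on taking $\tau=\sigma+1$, because the inclusion $\VV_\sigma\subset\VV_{\sigma+1}$ is compact.
\end{proof}

\begin{prop}\label{disc}
Let $\varpi_1,\varpi_2\nmid\fn$ be large primes with different residue characteristics, and suppose that $\PP$ contains them and their auxiliary primes. Then the eigenspaces $E(\lambda)=\ker(T_{\varpi_1}-\lambda)\subset\VV$ are finite dimensional, and a bounded subset of $\C$ contains only finitely many $\lambda$ with $E(\lambda)\ne0$.
\end{prop}

\begin{proof}
The first assertion is contained in Corollary \ref{fred}. Put $\vartheta=\log N\varpi_2/\log N\varpi_1$, which is irrational. Let $f\ne0$ be a common eigenvector of $T_{\varpi_1}$ and $T_{\varpi_2}$, with eigenvalues $\lambda$ and $\mu$. By Corollary \ref{fred}, $f\in\VV_\sigma$ for some $\sigma$ with $N\varpi_1^\sigma\ll1+|\lambda|^2$. Hence $|\mu|\le2N\varpi_2^{\sigma/2}\ll(1+|\lambda|)^\vartheta$. Exchanging the two primes, we conclude that
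\begin{equation}\label{comp}
1+|\mu|\asymp(1+|\lambda|)^\vartheta.
\end{equation}

Fix $\lambda_0$, and choose $\sigma$ so that Corollary \ref{fred} applies near $\lambda_0$. The operator $D=T_{\varpi_1}-\lambda_0$ on $\VV_\sigma$ has closed range, so it has a bounded Moore--Penrose inverse $D^+$. If $Df=zf$, then $(1-zD^+)f\in E(\lambda_0)$. For small $z$, the operator $(1-zD^+)^{-1}$ therefore maps the kernel of
\[
(D-z)(1-zD^+)^{-1}\colon E(\lambda_0)\longrightarrow\VV_\sigma
\]
isomorphically onto $E(\lambda_0+z)$. This is a holomorphic family of linear maps on a finite dimensional space, so the dimension of the kernel is constant in a punctured neighbourhood of $z=0$. Consequently $\dim E(\lambda)$ has a constant value $r$ outside a closed discrete set. If $\lambda_0$ is outside that set, then $E(\lambda_0+z)=(1-zD^+)^{-1}E(\lambda_0)$ for small $z$.

Suppose that $r>0$. By the last formula, $\det(T_{\varpi_2}|E(\lambda))$ is holomorphic outside the discrete set. By \eqref{comp} it extends to an entire function whose modulus is $\asymp|\lambda|^{r\vartheta}$ for large $\lambda$. Such a function is a polynomial of degree $r\vartheta$, which is not an integer. Hence $r=0$.
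\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\PP$ be a finite set as in Proposition \ref{disc}, and write $T=T_{\varpi_1}$. By Lemma \ref{hecke}, it is enough to show that $\dim\VV_\sigma<\infty$ for every $\sigma\ge0$. Choose $R$ larger than the norm of $T$ on $\VV_\sigma$, such that no eigenvalue has modulus $R$. Choose $\tau>\sigma$ so that Corollary \ref{fred} applies to $\VV_\tau$ for all $|\lambda|\le R$, and let $\mathcal{Y}$ be the closure of $\VV_\sigma$ in $\VV_\tau$.

For $|\lambda|=R$, the operator $T-\lambda$ on $\mathcal{Y}$ is injective, and its range is closed and contains $\VV_\sigma$. It is therefore invertible. The index of a semi-Fredholm operator is locally constant, so $T-\lambda$ is Fredholm of index zero on $\mathcal{Y}$ for all $|\lambda|\le R$. The spectrum of $T$ in this disc thus consists of finitely many eigenvalues, each of finite algebraic multiplicity \cite[Ch.~IV, \S5]{Ka}. So the projection $\frac1{2\pi i}\oint_{|\lambda|=R}(\lambda-T)^{-1}d\lambda$ has finite rank. By the choice of $R$ it is the identity on $\VV_\sigma$.
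\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\PP$ consist of all primes not dividing $\fn$. Each $a\in\EE$ is the first component of a common eigenvector $f=(a,b)\in\VV$. Distinct elements of $\EE$ are linearly independent, being eigenvectors with distinct systems of eigenvalues for the Hecke operators at all prime ideals. Here, at a prime ideal $\mathfrak{l}\mid\fn$ the local factor has degree at most one, and the operator is $a(\fm)\mapsto a(\mathfrak{l}\fm)$.

The first assertion of a) now follows from Proposition \ref{disc} with $(\varpi_1)=\fp$. If $a(\fm)=O(N\fm^\theta)$, the Satake parameters at $\fp$ have modulus at most $N\fp^\theta$. Then $|a(\fp)|\le2N\fp^\theta$, which gives the second assertion.

In case b) write $\fp=(\varpi)$. The representation $\Pi_\fp$ is ramified, and its central character is unramified and unitary. So either it is a twist of the Steinberg representation by a unitary unramified character, or both it and its contragredient have trivial $L$-factor. In either case $U_\varpi$ multiplies $a$ and $b$ by scalars of modulus at most $1$, and $J_{V_\varpi U_\varpi f}(H)\le N\varpi^{-\sigma}J_f(H)$. Proposition \ref{ineq} shows that $f\in\VV_\sigma$ for some $\sigma$ independent of $f$. This space is finite dimensional by the preceding proof.
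\end{proof}

\section{Main combinatorial result and two vanishing criteria}\label{sec3}

It remains to prove Theorem \ref{span}. Apart from the definition of $Z_L(M)$, nothing from the previous section is used. Fix $\Lambda$, $\epsilon$ and $\varpi$ as in that theorem, with $C_\Lambda$ the constant of Lemma \ref{near} below. Let $\MM$ be the monoid generated by the units and the primes not dividing $\varpi\fn$. We write $\|x\|$ for the distance from $x\in\C$ to $\Lambda$.

For $c\in\OO\setminus\{0\}$, call $j\in\Lambda$ a \emph{$c$-digit} if $|j|\le(|c|-1)B$. Every class modulo $c\Lambda$ contains one. Indeed, this is clear if $c$ is a unit, and otherwise $|c|\ge\sqrt2$ and the class has a representative with $|j|\le|c|B/4$. If $c$ is a positive integer, then $j_1e_1+j_2e_2$ is a $c$-digit for $0\le j_1,j_2<c$.

Let $c$ be a product of primes, $j$ a $c$-digit and $\phi$ a function on $\Lambda/cM\Lambda$. Put $\rho_{c,j}\phi(t)=\phi(ct+j)$. For $m\mid M$ we have
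\begin{equation}\label{comm}
(\rho_{c,j}\phi)^{[m]}=\rho_{c,j}\big(\phi^{[cm]}\big),
\end{equation}
and $|t|<\epsilon|m|-B$ implies $|ct+j|<\epsilon|cm|-B$. Hence, if the elements of $L$ divide $M$, both $\rho_{c,j}$ and the trace map $Z_L(cM)$ into $Z_L(M)$. In particular, over any field,
\begin{equation}\label{mono}
Z_L(M)=0\ \Longrightarrow\ Z_L(cM)=0.
\end{equation}
The equations \eqref{Z1}, \eqref{Z2} have integer coefficients. So $Z_L(M)=0$ over $\C$ as soon as this holds over some field, and it then holds over all but finitely many prime fields.

Let $L$ consist of $\varpi$ and finitely many primes in $\MM$. As in \cite{BLZ}, we call $L$ \emph{vanishing} if $Z_L(M)=0$ over $\C$ for some $M\in\varpi\MM$ divisible by the elements of $L$. We must show that $\{\varpi\}$ is vanishing. The first criterion supplies large vanishing sets, and the second removes primes from them.

\begin{prop}\label{many}
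There is $\delta_0>0$, depending only on $B$ and $\epsilon$, with the following property. Let $L_0$ be a finite set of primes whose norms are distinct rational primes, and let $M$ be their product. If $\prod_{\ell\in L_0}(1-1/N\ell)\le\delta_0$, then $Z_{L_0}(M)=0$ over $\C$.
\end{prop}

\begin{prop}\label{remove}
Let $c_1=\alpha\bar\alpha$ and $c_2=\beta\bar\beta$ be distinct rational primes that split in $K$, where $\alpha,\bar\alpha,\beta,\bar\beta$ are primes in $\MM$ not associate to any element of $L$. If $L\cup\{\ell\}$ is vanishing for each $\ell\in\{\alpha,\bar\alpha,\beta,\bar\beta\}$, then $L$ is vanishing.
\end{prop}

We deduce the theorem first, and prove the two propositions afterwards.

\begin{proof}[Proof of Theorem \ref{span}]
The sum of $1/p$ over the rational primes that split completely in the Hilbert class field of $K$ diverges. We can therefore choose a finite set $S$ of split primes $p=\alpha_p\bar\alpha_p$, with $\alpha_p,\bar\alpha_p\in\MM$, such that $\prod(1-1/p)\le\delta_0$ even after any one factor is left out.

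Suppose that $\{\varpi\}$ is not vanishing. Let $L$ be maximal among the non-vanishing sets consisting of $\varpi$ and some of the $\alpha_p,\bar\alpha_p$. By Proposition \ref{many} and \eqref{mono}, there are at least two $p\in S$ neither of whose factors lies in $L$. By maximality, Proposition \ref{remove} applies to these two primes. So $L$ is vanishing, a contradiction.
\end{proof}

For Proposition \ref{many} we need a theorem of Beukers and Smyth \cite{BS}. An irreducible curve in $(\C^\times)^2$ that is not of the form $X^iY^j=\zeta$, with $\zeta$ a root of unity, contains at most $22V$ points whose coordinates are roots of unity, where $V$ is the area of its Newton polygon. For a curve of degree $n$ this bound is at most $11n^2$.

\begin{proof}[Proof of Proposition \ref{many}]
Put $D=NM$ and $\delta=\prod(1-1/N\ell)$. The group $\Lambda/M\Lambda$ is cyclic of squarefree order $D$. Condition \eqref{Z2} says that $\phi$ has sum zero on each coset of each subgroup of prime order. Thus $\phi=\sum_{\chi\in\Omega}c_\chi\chi$, where $\Omega$ is the set of the $\delta D$ characters of order exactly $D$. We identify $\chi$ with the point $(\chi(e_1),\chi(e_2))$ of $(\C^\times)^2\subset\mathbb{P}^2$.

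Since $D\ge1/\delta$, we have $\epsilon\sqrt D>2B$ if $\delta_0$ is small. Put $d=\lfloor\epsilon\sqrt D/B\rfloor$. By \eqref{Z1} with $m=M$, the function $\phi$ vanishes at $ie_1+je_2$ whenever $i,j\ge0$ and $i+j\le d$. Hence $\sum c_\chi P(\chi)=0$ for every polynomial $P$ of degree at most $d$. So it is enough to show that every function on $\Omega$ is the restriction of such a polynomial.

Let $C\subset\mathbb{P}^2$ be an irreducible curve of degree $n$. We claim that it contains at most $(11+B^2)n^2$ points of $\Omega$. By the theorem just quoted, we may assume that $C$ is given by $X^iY^j=\zeta$, where $|i|,|j|\le n$ and $v=ie_1+je_2\ne0$. The number of characters with $\chi(v)=\zeta$ is at most $[\Lambda:M\Lambda+\Z v]$. As $\Z$ maps onto $\OO/M\OO$, the group $M\Lambda+\Z v$ contains $\OO v$. The index is therefore at most $|v|^2\le B^2n^2$, which proves the claim.

Let $m_\chi\ge0$ be the multiplicity of $C$ at $\chi$. The genus formula gives $\sum m_\chi(m_\chi-1)\le n^2$. Since $m^2\le1+2m(m-1)$ for $m\ge1$, the claim gives $\sum m_\chi^2\le(13+B^2)n^2$. Take $\delta_0\le\epsilon^2/(4B^2(13+B^2))$. By the Cauchy--Schwarz inequality,
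\begin{equation}\label{sesh}
2\sum_{\chi\in\Omega}m_\chi\le2n\sqrt{(13+B^2)\delta D}\le\frac{n\epsilon\sqrt D}B<(d+3)n.
\end{equation}

Let $X$ be the blow-up of $\mathbb{P}^2$ at $\Omega$, let $\mathbf{E}$ be the sum of the exceptional curves, and let $\mathbf{H}$ be the pull-back of a line. The divisor $\mathbf{A}=(d+3)\mathbf{H}-2\mathbf{E}$ has $\mathbf{A}^2=(d+3)^2-4\delta D>0$. It has degree $2$ on each exceptional curve, and positive degree on every other irreducible curve by \eqref{sesh}. It is ample by the Nakai--Moishezon criterion \cite[V.1.10]{Ha}. Since $K_X+\mathbf{A}=d\mathbf{H}-\mathbf{E}$, Kodaira's vanishing theorem gives $H^1(X,d\mathbf{H}-\mathbf{E})=0$. Therefore $H^0(X,d\mathbf{H})$ maps onto $H^0(\mathbf{E},d\mathbf{H})\cong\C^\Omega$, as required.
\end{proof}

The size of $\varpi$ enters the proof of Proposition \ref{remove} only through the next lemma.

\begin{lemma}\label{near}
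There is a constant $C_\Lambda\ge1$ with the following property. If the annihilator $\fs$ of a torsion point $z\in\C/\Lambda$ satisfies $N\fs\ge C_\Lambda\epsilon^{-8/3}$, then $\|qz\|<\epsilon/2$ for infinitely many primes $q$.
\end{lemma}

\begin{proof}
Put $X=\epsilon N\fs^{1/2}$, so that $X\ge C_\Lambda^{3/8}N\fs^{1/8}$. Fractional ideals fall into finitely many similarity classes. So for $\mathfrak{d}\mid\fs$, the number of $u\in\mathfrak{d}\fs^{-1}\Lambda$ with $|u|<\epsilon/2$ is $cX^2/N\mathfrak{d}+O(X)$, where $c>0$ and the implied constant depend only on $\Lambda$.

Let $\nu$ be the number of prime ideals dividing $\fs$. By M\"obius inversion, at least $c2^{-\nu}X^2-O(2^\nu X)$ points $u$ of that disc have annihilator exactly $\fs$ in $\C/\Lambda$. Since $4^\nu\ll N\fs^{1/8}$, there is such a point when $C_\Lambda$ is large. Both $u$ and $z$ generate the $\OO$-module $\fs^{-1}\Lambda/\Lambda\cong\OO/\fs$, so $u=q_0z$ with $q_0$ invertible modulo $\fs$. By Dirichlet's theorem for ray classes, infinitely many primes are congruent to $q_0$ modulo $\fs$.
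\end{proof}

We also use the following two theorems.
\begin{enumerate}
\item (Cobham--Semenov \cite{Se}; see also \cite{BHMV}.) A subset of $\Z_{\ge0}^2$ that is recognized by finite automata in two multiplicatively independent bases is definable in Presburger arithmetic. It is therefore a Boolean combination of sets defined by linear inequalities and congruences.
\item (Berend \cite{Be}.) Let $\cS$ be a commutative semigroup of surjective endomorphisms of a two-torus. Suppose that $\cS$ contains two multiplicatively independent elements, and an element whose eigenvalues have modulus greater than $1$ and whose positive powers all have irreducible characteristic polynomial over $\Q$. Then every proper closed $\cS$-invariant subset is finite.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{remove}]
Let $\cS$ be the monoid generated by $\alpha,\bar\alpha,\beta,\bar\beta$.

\smallskip
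\emph{Step 1: a finite automaton.} By \eqref{mono}, there are a level $M_0\in\varpi\MM$ divisible by the elements of $L$, and a finite field $\F$, such that $Z_{L\cup\{\ell\}}(\ell M_0)=0$ over $\F$ for each of the four generators $\ell$. We work over $\F$ from now on.

The kernel of the trace $Z_L(\ell M)\to Z_L(M)$ is $Z_{L\cup\{\ell\}}(\ell M)$, so this trace is injective whenever $M_0\mid M$. Replace $M_0$ by a level $sM_0$, $s\in\cS$, at which $\dim Z_L$ is least, and put $Z=Z_L(M_0)$. Then the trace $Z_L(sM_0)\to Z$ is bijective for every $s\in\cS$. Let $\phi_{s,v}$ be the preimage of $v\in Z$.

For $c\in\cS$ and a $c$-digit $j$, define $A(c,j)\in\mathrm{End}\,Z$ by $A(c,j)v=\rho_{c,j}\phi_{c,v}$. By \eqref{comm},
\begin{equation}\label{step}
\phi_{cs,v}(ct+j)=\phi_{s,A(c,j)v}(t).
\end{equation}
If $j'$ is a $c'$-digit, then $cj'+j$ is a $cc'$-digit, and \eqref{step} gives
\begin{equation}\label{coc}
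A(cc',cj'+j)=A(c',j')A(c,j).
\end{equation}
In particular $c\mapsto A(c,0)$ is multiplicative.

As $\mathrm{End}\,Z$ is finite, there is $k\ge1$ such that all $k$-th powers in it are idempotent. Put $c_0=(c_1c_2)^k$ and $\ee=A(c_0,0)$. Then $A(c,0)\ee=\ee$ whenever $c$ is a $k$-th power in $\cS$. For $t\in\Lambda$ put
\[
\Phi(t)=\ee A(c_0^n,t),
\]
with $n$ so large that $t$ is a $c_0^n$-digit. By \eqref{coc} this does not depend on $n$. Factoring $\ee A(c_0^nc,ct+j)$ by \eqref{coc} in the two possible orders, we find that
\begin{equation}\label{Phi}
A(c,0)\Phi(ct+j)=\Phi(t)A(c,j)
\end{equation}
for all $c\in\cS$, $t\in\Lambda$ and $c$-digits $j$. Two special cases are
\begin{gather}
\Phi(ct+j)=\Phi(t)A(c,j)\quad\text{if $c$ is a $k$-th power in $\cS$},\label{auto}\\
A(c_0c,j)=\ee A(c,j)=A(c,0)\Phi(j).\label{corner}
\end{gather}

\smallskip
\emph{Step 2: $\Phi$ is periodic outside a disc.} By \eqref{auto}, the function $\Phi(n_1e_1+n_2e_2)$ on $\Z_{\ge0}^2$ is computed by a finite automaton in base $c_1^k$, and also in base $c_2^k$. Apply the Cobham--Semenov theorem to its level sets. Choose a closed cone $\mathcal{C}$ in the quadrant, with nonempty interior, that contains no direction parallel to the boundary of any of the finitely many half-planes that occur. Then there is an integer $P_0\ge1$ such that, for large $t\in\mathcal{C}\cap\Lambda$, the value $\Phi(t)$ depends only on $t$ modulo $P_0\Lambda$.

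Let $\mathcal{C}'$ be a nonempty open cone whose closure, apart from $0$, lies in the interior of $\mathcal{C}$. Put $\gamma=\alpha^k$. Since $(\alpha)\ne(\bar\alpha)$, the quotient $\gamma/\bar\gamma$ is not a root of unity. So finitely many rotated cones $\gamma^n\mathcal{C}'$, $0\le n\le n_0$, cover $\C^\times$. Put $P=P_0c_1^{kn_0}$, and let $\tau$ denote either $Pe_1$ or $Pe_2$.

Let $u\in\gamma^n\mathcal{C}'\cap\Lambda$ be large, and write $u=\gamma^nt+j$ with $j$ a $\gamma^n$-digit. Then $t$ and $t+\gamma^{-n}\tau$ are large points of $\mathcal{C}$, and they are congruent modulo $P_0\Lambda$. By \eqref{auto}, $\Phi(u+\tau)=\Phi(u)$. This equality therefore holds for all $u\in\Lambda$ with $|u|\ge R$, for some $R$. With \eqref{corner} we obtain, for every $c\in\cS$,
\begin{equation}\label{per}
A(c_0c,j+\tau)=A(c_0c,j)\quad\text{if } R\le|j|\le(|c|-1)B-|\tau|.
\end{equation}

\smallskip
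\emph{Step 3: periodicity away from finitely many points.} Let $Y$ be the set of $x\in\C/\Lambda$ such that no $s\in\cS$ satisfies $0<\|sx\|<B/(2c_0)$. It is a proper closed $\cS$-invariant subset. Berend's theorem applies, because $c_1,c_2$ are multiplicatively independent and no positive power of $\alpha$ is rational. So $Y$ is finite. Its points have finite orbits under $c_1$, and are therefore torsion points. Choose a positive integer $G$ divisible by $\varpi$ such that $M_0^{-1}(Y+\Lambda)\subset G^{-1}\Lambda$.

We claim that for every $\eta>0$, all sufficiently large $n$ and all $\phi\in Z_L(c_0^nM_0)$,
\begin{equation}\label{away}
\phi(t+\tau)=\phi(t)\quad\text{unless $t/(c_0^nM_0)$ is within $\eta$ of $G^{-1}\Lambda$.}
\end{equation}
By compactness, there are $\delta>0$ and finitely many $s\in\cS$ such that each point $x$ at distance at least $\eta$ from $Y$ satisfies $\delta<\|sx\|<B/(2c_0)$ for one of them. Suppose that $t$ is not excluded in \eqref{away}. Then $x=t/c_0^n$ is such a point; let $s$ correspond to it. For large $n$ we can write $c_0^n=sc_0c$ with $c\in\cS$ of large modulus. As $sx=t/(c_0c)$, we have
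\[
t=c_0ct_1+j,\qquad t_1\in\Lambda,\qquad\delta c_0|c|<|j|<B|c|/2.
\]
So \eqref{per} applies when $n$ is large, and \eqref{step} gives
\[
\phi_{c_0^n,v}(t+\tau)=\phi_{s,A(c_0c,j+\tau)v}(t_1)=\phi_{s,A(c_0c,j)v}(t_1)=\phi_{c_0^n,v}(t).
\]

\smallskip
\emph{Step 4: the remaining points.} Let $X=G^{-1}\Lambda/\Lambda$, and let $X_1$ be the set of $z\in X$ whose annihilator is divisible by $\varpi$. By Lemma \ref{near}, for each $z\in X_1$ there is a prime $q_z\in\MM$, not dividing $G$, with $\|q_zz\|<\epsilon/2$. Let $\kappa$ be the product of the $q_z$. Choose $\eta$ so small that $2\eta|q_z|<\epsilon/4$ for all $z\in X_1$, and that distinct points of $(G\kappa)^{-1}\Lambda$ are more than $4\eta$ apart. Finally take $n$ large, and put $M=\kappa c_0^nM_0$.

Let $\phi\in Z_L(M)$, and put $\Delta(t)=\phi(t+\kappa\tau)-\phi(t)$. Applying \eqref{away} to the functions $\rho_{\kappa,j}\phi$, we see that $\Delta(t)=0$ unless $t/M$ is within $2\eta$ of a point $z\in X$. There are two cases.
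\begin{enumerate}
\item $z\in X_1$. Put $m=M/q_z$. Then $\|t/m\|<3\epsilon/4$. As $n$ is large, both $t$ and $t+\kappa\tau$ are congruent modulo $m\Lambda$ to points in the range of \eqref{Z1}, so $\Delta^{[m]}(t)=0$. Apart from $\Delta(t)$, the terms $\Delta(t')$ of this trace have $t'/M$ within $2\eta$ of a point $z+u$ with $0\ne u\in q_z^{-1}\Lambda/\Lambda$. Such a point is not in $X$, so these terms vanish by the choice of $\eta$. Hence $\Delta(t)=0$.
\item $z\notin X_1$. By \eqref{Z2} we have $\Delta^{[M/\varpi]}(t)=0$. Apart from $\Delta(t)$, the terms of this trace correspond in the same way to the points $z+u$ with $0\ne u\in\varpi^{-1}\Lambda/\Lambda$. These points lie in $X_1$, so the terms vanish by the first case. Again $\Delta(t)=0$.
\end{enumerate}
Thus $\Delta=0$ for both choices of $\tau$, and $\phi$ is invariant under $\kappa P\Lambda$. It also vanishes on the disc $|t|<\epsilon|M|-B$, which meets every class modulo $\kappa P\Lambda$ when $n$ is large. So $Z_L(M)=0$ over $\F$, hence over $\C$, and $L$ is vanishing.
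\end{proof}

\end{document}
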